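\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\thit}{t_{\rm hit}}
\newcommand{\one}{\mathbf{1}}

\title{Entropy factorization via flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the optimal constant in the block factorization of entropy, or equivalently in the associated Brascamp--Lieb inequality, on rotation groups and spheres. The general bound provided by heat flow or curvature methods vanishes as soon as two coordinates share no block, and so says nothing about local geometries. We show that the constant is governed by flows in the underlying network. On $\SO(n)$, for arbitrary weights on pairs, it equals the value of the uniform multicommodity flow problem up to a factor $2$, with exact equality on weighted trees and on lattice boxes. On the unit sphere and all $\ell_p^n$--spheres, it is at least a constant times the inverse hitting time of a single random walk. For blocks of bounded size this is always sharp up to a factor $\log n$, and it gives the correct order on expanders and on boxes of dimension $d\ne2$. As an application, Kac's walk on $\SO(n)$ with arbitrary rates mixes in total variation within $O(\Phi^{-1}\log\Phi^{-1})$ steps, where $\Phi$ is the flow value.
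\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}

\paragraph{Block factorization.} Let $\PP$ be the law of a random object with $n$ coordinates. For $A\subset[n]$, write $\EE_A$ for the conditional expectation given the coordinates outside $A$, and set
\[
\ent(f):=\EE[f\log f]-\EE[f]\log\EE[f],\qquad D_A(f):=\ent(f)-\ent(\EE_Af).
\]
Thus $D_A(f)$ is the entropy lost when the block $A$ is resampled. Given non-negative weights $\theta=(\theta_A)_{A\subset[n]}$, we call $\kappa$ the largest constant such that
\begin{equation}\label{eq:BF}
\forall f\in L\log L,\qquad \kappa\,\ent(f)\ \le\ \sum_{A\subset[n]}\theta_A\,D_A(f).
\end{equation}
When $\theta$ is a probability vector, each step of the corresponding Gibbs sampler contracts relative entropy by a factor $1-\kappa$. By duality \cite{CCE}, $\kappa$ also gives the best exponents in the Brascamp--Lieb inequality
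\[
\EE\Big[\prod_A F_A^{\theta_A/(1-\kappa)}\Big]\ \le\ \prod_A\EE[F_A]^{\theta_A/(1-\kappa)},
\]
where each $F_A\ge0$ is a function of the coordinates outside $A$. For product measures, Shearer's inequality determines $\kappa$ for every $\theta$.

\paragraph{Spheres and rotation groups.} The simplest continuous examples without independence are the coordinates of a random unit vector and the columns of a random rotation. Extending the work of Carlen, Lieb and Loss \cite{CLL}, Barthe, Cordero-Erausquin, Ledoux and Maurey \cite{BCLM} proved that in both cases
\begin{equation}\label{eq:old}
\kappa\ \ge\ \theta_{\star\star}:=\min_{i<j}c_{ij},\qquad\text{where}\qquad c_{ij}:=\sum_{A\supset\{i,j\}}\theta_A .
\end{equation}
Caputo and Salez \cite{CS} identified $\theta_{\star\star}$ as a curvature, obtained the same bound for permutations by coupling, and proposed it for all $\ell_p^n$--spheres. They also pointed out the difficulty of finding the optimal constant for general weights. Note that on the sphere, $\kappa$ can be far smaller than the spectral gap even in the mean-field case, because the energy may condense on a few coordinates; see \cite{Villani,CCLLV}.

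\paragraph{Local geometries.} The bound \eqref{eq:old} is zero unless every pair of coordinates is covered by a block. It therefore gives no information on Kac's walk along the edges of a lattice, on the Kipnis--Marchioro--Presutti (KMP) model of heat conduction \cite{KMP}, or on products of nearest-neighbour rotations. For the variance, arbitrary geometries are now well understood in the case of spheres and simplices, where the spectral gap reduces to a problem about one or two random walks \cite{KQS,CQS}. For the entropy, Bristiel and Caputo \cite{BC} obtained such a reduction for independent particles with synchronous updates, and log-Sobolev inequalities for diffusions on $\SO(n)$ indexed by a graph appear in \cite{LJL}. We know of no description of $\kappa$ itself, on spheres or rotation groups, for a general graph.

\paragraph{Our contribution.} We give such a description in terms of flows. On $\SO(n)$, the relevant object is a multicommodity flow joining all pairs of coordinates, and \eqref{eq:old} corresponds to sending each commodity along the direct edge. On spheres, the relevant object is an electrical flow, or equivalently a hitting time. The first result rests on an entropic form of the Busemann--Straus--Grinberg inequality, which moves entropy from one column to another at exactly the right price. The second rests on an exact formula for relative entropy with respect to a Dirichlet distribution. Finally, we turn entropy factorization on $\SO(n)$ into a total-variation bound from a deterministic start, even though the initial entropy is infinite.

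\subsection{General framework}

Throughout, $n\ge2$ and $\theta$ is supported on blocks with $2\le|A|\le b$. We assume that the graph $\{ij\colon c_{ij}>0\}$ is connected, since otherwise $\kappa=0$. The case $b=2$ is that of a weighted graph.

\paragraph{The two models.} In the first model, $\PP$ is the Haar measure on $\SO(n)$ and the coordinates are the columns. Then $\EE_Af(g)=\int_{\SO(A)}f(gk)\dd k$, where $\SO(A)$ is the subgroup fixing the basis vectors $e_i$, $i\notin A$.

In the second model, $p>0$ and $\PP$ is the cone measure on $\bbS_p^{n-1}=\{z\in\R^n\colon\sum_i|z_i|^p=1\}$. This means that $(|z_1|^p,\dots,|z_n|^p)$ has the Dirichlet law with all parameters equal to $1/p$, and that the signs are uniform and independent of it. For $b=2$, the Gibbs sampler is Kac's walk on the sphere when $p=2$, and the KMP model (with signs) when $p=1$.

\paragraph{Multicommodity flows.} View the numbers $c_{ij}$ as edge capacities. Let $\Phi$ be the largest amount that can be routed simultaneously between all $\binom n2$ pairs of vertices without exceeding the capacities. By linear programming duality \cite{LR},
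\begin{equation}\label{def:Phi}
\Phi\ =\ \min_{d}\ \frac{\sum_{i<j}c_{ij}\,d(i,j)}{\sum_{i<j}d(i,j)},
\end{equation}
where $d$ ranges over the non-zero pseudo-metrics on $[n]$. Clearly, $\Phi\ge\theta_{\star\star}$.

\paragraph{Hitting times.} Consider the random walk on $[n]$ in which each block $A$ rings at rate $\theta_A$ and, if it contains the walker, sends it to a uniform point of $A$. Its Dirichlet form is
\[
\cE(v)\ :=\ \frac1n\sum_A\theta_A\sum_{j\in A}(v_j-\bar v_A)^2,
\]
where $\bar v_A$ is the average of $v$ over $A$. Let $\lambda$ be its spectral gap, and let $\thit$ be the largest expected hitting time of a vertex from a uniform start. We only use the classical formula \cite[Chapter 3]{AF}
\begin{equation}\label{def:thit}
\thit\ =\ \max_{i\in[n]}\ \max_{v\text{ non-constant}}\ \frac{(v_i-\bar v_{[n]})^2}{\cE(v)}.
\end{equation}

\paragraph{Standard facts.} We write $H(\cdot|\cdot)$ for relative entropy. If $f$ is a probability density, then $D_A(f)$ increases with $A$, and
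\begin{equation}\label{eq:var}
\EE\Big[f\log\frac{\psi}{\EE_A\psi}\Big]\ \le\ D_A(f)\ \le\ H(f\PP\,|\,f'\PP)
\end{equation}
for every positive continuous $\psi$ and every density $f'$ with $\EE_Af'=f'$. The second inequality is an equality for $f'=\EE_Af$. By truncation, approximation and dominated convergence, it suffices to prove \eqref{eq:BF} for positive continuous functions, which on $\SO(n)$ we may also take to be smooth.

\subsection{Main results}

\begin{theorem}[Rotation groups]\label{th:SO}
On $\SO(n)$, for any weights $\theta$,
\[
\frac{\Phi}{b(b-1)}\ \le\ \kappa\ \le\ \Phi .
\]
In particular, $\Phi/2\le\kappa\le\Phi$ on every weighted graph.
\end{theorem}

\begin{theorem}[Spheres]\label{th:sphere}
On $\bbS^{n-1}_p$, for any $p>0$ and any weights $\theta$,
\[
\frac{1}{80(1+p)\,\thit}\ \le\ \kappa\ \le\ \min\Big\{\frac{b\,(p+\log n)}{\thit},\ \ \lambda,\ \ \min_{i}\frac{1}{n-1}\sum_{j\ne i}c_{ij}\Big\}.
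\]
\end{theorem}

\begin{remark}[Where the two quantities come from]
On $\SO(n)$, a distribution can be concentrated at scale $\varepsilon^{d(i,j)}$ in the direction of rotations of the plane $ij$. The commutator of two such directions is a third one, which forces $d$ to be a metric and leads to \eqref{def:Phi}. On the sphere, the obstruction is the condensation of energy near one site, which then has to be spread through the network. The theorems say that there is essentially no other obstruction.
\end{remark}

\begin{remark}[What remains open]
The two sides of each theorem differ by a factor that grows with $b$, so we do not determine $\kappa$ when large blocks are present. On graphs, we do not know whether $\kappa=\Phi$ always holds in Theorem \ref{th:SO}. In Theorem \ref{th:sphere}, a factor $\log n$ is left undecided for some graphs, notably two-dimensional boxes.
\end{remark}

\subsection{Some examples}

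\paragraph{Trees and boxes.} On these graphs the factor $2$ disappears, and we obtain Brascamp--Lieb inequalities on $\SO(n)$ with exactly optimal exponents.

\begin{theorem}\label{th:exact}
On $\SO(n)$, we have $\kappa=\Phi$ in the following cases.
\begin{enumerate}[(i)]
\item If $\theta$ is supported on the edges of a tree, and the removal of $e$ leaves components of sizes $n_e$ and $n-n_e$, then
\[
\kappa\ =\ \min_e\frac{\theta_e}{n_e(n-n_e)}.
\]
\item If $\theta$ gives weight $1$ to each edge of the box $\{1,\dots,L\}^d$, with $n=L^d$, then
\[
\kappa\ =\ \frac{1}{L^{d-1}\lfloor L^2/4\rfloor}.
\]
\end{enumerate}
\end{theorem}

The table below lists orders of magnitude for unit edge weights, with $d$ and $p$ fixed. It follows from our theorems and standard estimates on hitting times \cite{AF} and flows \cite{LR}. In every row, \eqref{eq:old} gives $0$.
\begin{center}
\begin{tabular}{l|c|c|c}
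graph & $1/\lambda$ & $1/\kappa$ on $\bbS_p^{n-1}$ & $1/\kappa$ on $\SO(n)$\\ \hline
path of length $L$ & $L^2$ & $L^2$ & $L^2$\\
box of side $L$, $d=2$ & $L^2$ & between $L^2$ and $L^2\log L$ & $L^3$\\
box of side $L$, $d\ge3$ & $L^2$ & $L^d$ & $L^{d+1}$\\
hypercube on $n$ vertices & $1$ & $n/\log n$ & $n$\\
bounded-degree expander & $1$ & $n$ & $n\log n$
\end{tabular}
\end{center}

\paragraph{Kac's walk on $\SO(n)$.} Let $\theta$ be a probability vector on pairs. At each step, pick a pair $ij$ according to $\theta$ and multiply the current matrix on the right by a uniform rotation of the plane $ij$. The law of this chain always has a singular part, so no functional inequality bounds its total-variation distance to $\PP$ directly. We show that entropy factorization nevertheless suffices.

\begin{theorem}\label{th:mixing}
For any probability vector $\theta$ on pairs and any starting point, the law $\nu_t$ of Kac's walk on $\SO(n)$ after $t$ steps satisfies
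\[
\|\nu_{2t}-\PP\|_{\rm TV}\ \le\ \frac7\Phi\,e^{-\Phi t/8}.
\]
\end{theorem}

On the complete graph this gives a mixing time $O(n^2\log n)$. That case has a long history: the bound is due to Oliveira \cite{Oliveira} in Wasserstein distance, polynomial bounds in total variation were proved in \cite{Jiang,PS18}, and the order $n^2\log n$ was recently reached by Pillai and Smith \cite{PS26}. Theorem \ref{th:mixing} covers every geometry. With uniform weights, it gives $O(n^3\log n)$ steps for nearest-neighbour rotations, where the spectral gap forces $\Omega(n^3)$. It gives $O(n^2\log^2n)$ steps on bounded-degree expanders, where the dimension of the group forces $\Omega(n^2)$.

\section{Proof of Theorem \ref{th:SO}}

Fix a smooth positive function $f$ on $\SO(n)$, and write $D_A=D_A(f)$. For $S\subset[n]$ and $v\notin S$, set
\[
h(v|S)\ :=\ \ent(\EE_Sf)-\ent(\EE_{S\cup v}f),
\]
where $\EE_S$ is the identity if $|S|\le1$. This is the entropy of column $v$ given the columns outside $S\cup v$. By telescoping,
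\begin{equation}\label{eq:chain}
\ent(f)\ =\ \sum_{j=2}^n h\big(j\,\big|\,[j-1]\big).
\end{equation}
We will bound each term by sending one unit of flow from $j$ to every $i<j$. Step 1 allows the flow to branch, and Step 2 allows it to cross an edge.

Suppose that all the sets in an inequality between such quantities lie in some $U\subset[n]$. Each term is then the average over $g\in\SO(n)$ of the same term for the function $k\mapsto f(gk)$ on $\SO(U)$. By homogeneity, we may therefore assume in Steps 1 and 2 that $U=[n]$ and $\EE[f]=1$.

\subsection{Step 1: branching}

This step is an instance of the heat flow method of \cite{CLL,BCLM}.

\begin{lemma}\label{lem:branch}
If $S,T,\{v\}$ are disjoint, then $h(v|S\cup T)\le h(v|S)+h(v|T)$.
\end{lemma}
\begin{proof}
Assume $S\cup T\cup v=[n]$. Give $\SO(n)$ the bi-invariant metric for which the matrices $X_{ij}=e_ie_j^\top-e_je_i^\top$, $i<j$, are orthonormal, and view them as left-invariant vector fields. For a set $\Gamma$ of pairs, let
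\[
I_\Gamma(f):=\sum_{ij\in\Gamma}\EE\Big[\frac{(X_{ij}f)^2}{f}\Big],
\]
and write $I$ when $\Gamma$ contains all pairs. If the span of $(X_{ij})_{ij\in\Gamma}$ is stable under conjugation by $\SO(A)$, then $I_\Gamma$ is invariant under right translations by $\SO(A)$. By convexity,
\begin{equation}\label{eq:convex}
I_\Gamma(\EE_Af)\ \le\ I_\Gamma(f).
\end{equation}
Let $vS$ be the set of pairs $\{v,i\}$ with $i\in S$. Apply \eqref{eq:convex} to $\EE_Sf$, with $A=S\cup v$ and with $\Gamma$ the set of pairs not contained in $A$. Then apply it with $A=T$ and $\Gamma=vS$. We obtain
\[
I(\EE_Sf)-I(\EE_{S\cup v}f)\ \ge\ I_{vS}(\EE_Sf)\ \ge\ I_{vS}(\EE_S\EE_Tf).
\]
The same holds with $S$ and $T$ exchanged. A third use of \eqref{eq:convex}, with $A=S\cup T$, gives
\[
I_{vS\cup vT}(\EE_S\EE_Tf)\ \ge\ I_{vS\cup vT}(\EE_{S\cup T}f)\ =\ I(\EE_{S\cup T}f).
\]
Altogether,
\[
I(\EE_{S\cup T}f)\ \le\ I(\EE_Sf)-I(\EE_{S\cup v}f)+I(\EE_Tf)-I(\EE_{T\cup v}f).
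\]
The heat semigroup $(P_t)$ commutes with every $\EE_A$, and $\ent(f)=\int_0^\infty I(P_tf)\dd t$. Replacing $f$ by $P_tf$ and integrating in $t$ proves the lemma.
\end{proof}

\subsection{Step 2: crossing an edge}

We use the following inequality of Busemann and Straus \cite{BS} and Grinberg \cite{Grinberg}; see \cite{Gardner} for non-convex sets. For every bounded Borel set $K\subset\R^n$ and every $1\le k<n$,
\[
\int\Big(\frac{|K\cap\Pi|}{\omega_k}\Big)^n\dd\Pi\ \le\ \Big(\frac{|K|}{\omega_n}\Big)^k,
\]
where $\Pi$ is a uniformly distributed $k$-dimensional subspace and $\omega_k$ is the volume of the unit ball of $\R^k$. Let $\psi$ be a positive continuous function on the unit sphere, and let $R\psi(\Pi)$ be its average over the unit circle of a plane $\Pi$. Taking $k=2$ and the star body with radial function $\sqrt\psi$, we get
\begin{equation}\label{eq:BSG}
\int (R\psi)^n\dd\Pi\ \le\ \Big(\int\psi^{n/2}\Big)^2,
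\end{equation}
where the last integral is with respect to the uniform probability measure.

\begin{lemma}\label{lem:cross}
If $S,\{v\},\{w\}$ are disjoint, then $h(v|S\cup w)\le(|S|+1)\,D_{vw}+h(w|S)$.
\end{lemma}
\begin{proof}
For $S=\emptyset$ this is an equality, so assume $n=|S|+2\ge3$. Let $g$ have law $f\PP$, let $g_v,g_w$ be its columns with indices $v,w$, and let $\Pi$ be the plane they span. For any function $Y$ of $g$, write $H(Y)$ for the relative entropy of its law with respect to its law under $\PP$. Then
\[
h(v|S\cup w)=H(g_v),\qquad h(w|S)=H(g_v,g_w)-H(g_v).
\]
Choose $\psi$ so that $\psi^{n/2}$ is the density of $g_v$, and set
\[
J\ :=\ \EE\Big[f\log\frac{\psi(g_v)}{R\psi(\Pi)}\Big].
\]
Since $\EE_{vw}[\psi(g_v)]=R\psi(\Pi)$, we have $J\le D_{vw}$ by \eqref{eq:var}. Under $\PP$, the vector $g_v$ is uniform on the unit circle of $\Pi$, given $\Pi$. The variational principle for entropy, applied conditionally on $\Pi$, thus also gives $J\le H(g_v,\Pi)-H(\Pi)$. Finally, \eqref{eq:BSG} reads $\int(R\psi)^n\le1$, so the same principle gives
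\[
H(\Pi)\ \ge\ n\,\EE[f\log R\psi(\Pi)]\ =\ 2H(g_v)-nJ.
\]
Combining these three inequalities,
\[
2H(g_v)\ \le\ (n-1)J+\big(J+H(\Pi)\big)\ \le\ (n-1)D_{vw}+H(g_v,\Pi).
\]
As $H(g_v,\Pi)\le H(g_v,g_w)$, the lemma follows.
\end{proof}

The coefficient of $h(w|S)$ is exactly $1$, so the lemma can be iterated along paths of any length. A related iteration of the Busemann--Straus--Grinberg inequality, along flags of subspaces, appears in \cite{DPP}.

\subsection{Step 3: routing}

\begin{proposition}[Ordered routings]\label{pr:route}
For each $i<j$, let $\gamma_{ij}$ be a path from $j$ to $i$ in the complete graph, using only vertices of $[j]$. Then
\[
\ent(f)\ \le\ \sum_{i<j}\ \sum_{e\in\gamma_{ij}}D_e .
\]
\end{proposition}
\begin{proof}
Give each edge $e$ the length $D_e$. We claim that for any tree with vertex set $S\cup v$,
\begin{equation}\label{eq:tree}
h(v|S)\ \le\ \sum_{i\in S}\mathrm{dist}_{\rm tree}(v,i).
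\end{equation}
Root the tree at $v$. Let $w_1,\dots,w_m$ be the children of $v$, and $S_1,\dots,S_m$ the vertex sets of their subtrees. Lemmas \ref{lem:branch} and \ref{lem:cross} give
\[
h(v|S)\ \le\ \sum_{a=1}^m h(v|S_a)\ \le\ \sum_{a=1}^m\Big(|S_a|\,D_{vw_a}+h(w_a|S_a\setminus w_a)\Big),
\]
and \eqref{eq:tree} follows by induction on $|S|$. Now apply \eqref{eq:tree} to a shortest-path tree from $j$ in the complete graph on $[j]$, and sum over $j$ using \eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:SO}]
Let $d$ be the shortest-path pseudo-metric on $[n]$ for the edge lengths $D_{ij}$. We use Wong's observation \cite{Wong} that some shortest-path tree routes all pairs at no more than twice the optimal cost. Fix a vertex $o$ and a shortest-path tree from $o$. Relabel the vertices so that each $[j]$ spans a subtree. The tree paths then satisfy the assumption of Proposition \ref{pr:route}, and so
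\[
\ent(f)\ \le\ \sum_{i<j}\big(d(o,i)+d(o,j)\big)\ =\ (n-1)\sum_id(o,i).
\]
Averaging over $o$ gives $\ent(f)\le2\sum_{i<j}d(i,j)$. Moreover, $d(i,j)\le D_{ij}\le D_A$ whenever $i,j\in A$. By \eqref{def:Phi},
\[
\Phi\,\ent(f)\ \le\ 2\sum_{i<j}c_{ij}\,d(i,j)\ \le\ b(b-1)\sum_A\theta_AD_A.\qedhere
\]
\end{proof}

\subsection{Step 4: the upper bound}

We test \eqref{eq:BF} on small anisotropic boxes, in the spirit of the Carnot--Carath\'eodory balls of \cite{TW}. By continuity, it suffices to bound $\kappa$ by the ratio in \eqref{def:Phi} when $d$ is a genuine metric. Put $d(A):=\sum_{i<j\in A}d(i,j)$. For $\varepsilon\in(0,1)$, define a norm on matrices by
\[
\|M\|:=\max_{i,j}\varepsilon^{-d(i,j)}|M_{ij}|.
\]
The triangle inequality for $d$ gives $\|MM'\|\le n\|M\|\|M'\|$. In particular, $\|e^X\|\le e$ whenever $\|X\|\le1/n$. Consider the sets
\[
U_A:=\{e^X\colon X\in\so(A),\ \|X\|\le1/n\},\qquad U:=U_{[n]},\qquad W:=\{g\in\SO(n)\colon\|g\|\le ne^2\},
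\]
so that $U\,U_A\subset W$. As $\varepsilon\to0$, the Haar measure $m_A$ of $U_A$ in $\SO(A)$ is of order $\varepsilon^{d(A)}$. The set $W$ shrinks to the diagonal sign matrices, near which the entries above the diagonal form a chart. Hence $\PP(W)=O(\varepsilon^{d([n])})=O(\PP(U))$.

Let $f=\one_U/\PP(U)$, so that $\ent(f)=d([n])\log(1/\varepsilon)+O(1)$. The density $\EE_Af$ is supported on $U\,\SO(A)$. On this set $\EE_A\one_W\ge m_A$, so its measure is at most $\PP(W)/m_A$. It follows that
\[
D_A(f)\ \le\ \log\frac{\PP(W)}{\PP(U)\,m_A}\ \le\ d(A)\log(1/\varepsilon)+O(1).
\]
Letting $\varepsilon\to0$ in \eqref{eq:BF} gives $\kappa\,d([n])\le\sum_A\theta_Ad(A)=\sum_{i<j}c_{ij}d(i,j)$. Thus $\kappa\le\Phi$.\qed

\section{Proof of Theorem \ref{th:sphere}}

Let $\alpha:=1/p$. In Steps 1--3 we work on the simplex, with the Dirichlet law of parameters $(\alpha,\dots,\alpha)$, and $f$ is a positive continuous probability density with respect to it. The signs are restored in Step 4.

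\subsection{Step 1: an exact formula for the entropy}

We use Sethuraman's stick-breaking construction \cite{Sethuraman}. Under $\PP$, let $i_1,i_2,\dots$ be uniform on $[n]$ and $U_1,U_2,\dots$ be exponential with rate $n\alpha$, all independent. Set
\[
r_k:=e^{-(U_1+\dots+U_k)},\qquad y_k:=\sum_{l=1}^k(r_{l-1}-r_l)\,e_{i_l},\qquad x:=\lim_{k\to\infty}y_k .
\]
Then $x$ has the required Dirichlet law, and $\PP(i_1=j\,|\,x)=x_j$. Let $\cF_k$ be generated by the first $k$ pairs $(i_l,U_l)$. The rescaled remainder $(x-y_k)/r_k$ is a copy of $x$, independent of $\cF_k$.

Define $\QQ:=f(x)\PP$. Its density on $\cF_k$ is $F(y_k)$, where $F(y):=\EE[f(y+(1-\|y\|_1)x)]$. The central object is the predicted location of the next piece of mass,
\begin{equation}\label{def:pi}
\pi_k(j)\ :=\ \QQ(i_{k+1}=j\,|\,\cF_k)\ =\ \frac{1}{r_k}\,\EE_\QQ\big[x_j-y_k(j)\,\big|\,\cF_k\big].
\end{equation}
The second equality holds because $f(x)$ is determined by $y_k$ and the remainder. Note that $\pi_k(j)=\pi(y_k,j)$ depends on the past only through $y_k$. For $k\ge1$, let $q_k:=\pi_k(i_k)$ be the conditional probability that the next piece lands on the same site as the last one. Finally, put
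\[
\iota(t):=t-1-\log t\ \ge\ 0 .
\]

\begin{proposition}[Entropy formula]\label{pr:formula}
With $\mathsf u$ the uniform law on $[n]$,
\[
\ent(f)\ =\ \sum_{k\ge0}\EE_\QQ\big[H(\pi_k|\mathsf u)+\iota(nq_{k+1})\big].
\]
Moreover, $\EE_\QQ[U_{k+1}|\cF_k]=p\,\EE_\QQ[q_{k+1}|\cF_k]$.
\end{proposition}

The point is that the entropy of the \emph{sizes} of the pieces is expressed through the law of their \emph{locations}. We get there by computing a hazard rate; for the use of hazard rates in information quantities, see \cite{EJ}.

\begin{proof}
Condition on $\cF_k$ and on $i_{k+1}=i$. Let $y(u):=y_k+r_k(1-e^{-u})e_i$ and $q(u):=\pi(y(u),i)$. Under $\QQ$, the density of $U_{k+1}$ is proportional to $e^{-n\alpha u}F(y(u))$. A step $(i,u)$ followed by a step $(i,u')$ leads to the same point as the single step $(i,u+u')$. Therefore
\[
q(u)\,F(y(u))\ =\ \frac1n\int_0^\infty n\alpha\,e^{-n\alpha u'}F(y(u+u'))\dd u'\ =\ \alpha\,e^{n\alpha u}\int_u^\infty e^{-n\alpha s}F(y(s))\dd s .
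\]
In other words, if $G$ is the survival function of $U=U_{k+1}$, then its density is $\alpha G/q$. This gives $\EE_\QQ[U]=\int_0^\infty G=\EE_\QQ[q(U)]/\alpha$, which proves the second claim. Since $G(U)$ is uniform on $[0,1]$, the relative entropy of the law of $U$ with respect to the exponential law of rate $n\alpha$ equals
\[
\EE_\QQ\big[-\log(nq(U))+\log G(U)+n\alpha U\big]\ =\ \EE_\QQ[\iota(nq(U))].
\]
The formula now follows from the chain rule, because $F(y_k)\to f(x)$ boundedly.
\end{proof}

\subsection{Step 2: the local entropies}

Set $v_k(j):=\sqrt{n\pi_k(j)}$, and define
\[
\Delta_k:=\max_{j\in[n]}\,(v_k(j)-1)^2,\qquad \Sigma:=\sum_{k\ge0}\EE_\QQ[\Delta_k].
\]

\begin{proposition}\label{pr:local}
We have $\Sigma\le4\,\thit\sum_A\theta_AD_A(f)$.
\end{proposition}
\begin{proof}
Define $\QQ^A$ and $\pi_k^A$ as above, with $\EE_Af$ in place of $f$. The function $\EE_Af$ depends on $(x_j)_{j\in A}$ only through their sum, so $\pi^A_k$ is constant on $A$. We apply the chain rule to $D_A(f)=H(\QQ|\QQ^A)$ and keep only the terms coming from the locations. Since $H(\pi|\pi')\ge\sum_j(\sqrt{\pi(j)}-\sqrt{\pi'(j)})^2$, we get
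\[
D_A(f)\ \ge\ \sum_{k\ge0}\EE_\QQ\big[H(\pi_k|\pi_k^A)\big]\ \ge\ \sum_{k\ge0}\EE_\QQ\Big[\min_{c\in\R}\frac1n\sum_{j\in A}(v_k(j)-c)^2\Big].
\]
Hence $\sum_A\theta_AD_A(f)\ge\sum_k\EE_\QQ[\cE(v_k)]$. On the other hand, $v_k^2$ has average $1$, so $\min v_k\le1\le\max v_k$. By \eqref{def:thit},
\[
\Delta_k\ \le\ (\max v_k-\min v_k)^2\ \le\ 4\,\thit\,\cE(v_k).\qedhere
\]
\end{proof}

\subsection{Step 3: cold sites}

\begin{proposition}\label{pr:global}
We have $\ent(f)\le(17+20p)\,\Sigma$.
\end{proposition}

Most terms in Proposition \ref{pr:formula} can be compared with $\Delta_k$ directly. First,
\[
H(\pi_k|\mathsf u)\ \le\ \frac1n\sum_j(v_k(j)^2-1)^2\ \le\ \frac{\Delta_k}{n}\sum_j(v_k(j)+1)^2\ \le\ 4\Delta_k.
\]
Second, $\iota(s^2)=(s-1)^2+2\iota(s)$ and $\iota(s)\le(s-1)^2/s$. Hence $\iota(nq_k)\le9\Delta_k$ whenever $nq_k\ge1/16$. For smaller values we have $\iota(nq_k)\le\log\frac1{nq_k}$, which $\Delta_k$ does not control. Proposition \ref{pr:global} thus follows from the next lemma. The idea is that a site with very little predicted mass stays that way for a long time.

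\begin{lemma}\label{lem:cold}
We have
\[
\sum_{k\ge1}\EE_\QQ\Big[\one_{\{nq_k<1/16\}}\log\frac1{nq_k}\Big]\ \le\ (4+20p)\,\Sigma .
\]
\end{lemma}
\begin{proof}
All expectations are under $\QQ$. Fix a site $j$ and let $a_k:=-\log(n\pi_k(j))$. By \eqref{def:pi}, the process $m_k:=r_k\pi_k(j)$ is a positive supermartingale. With $\xi_{k+1}:=m_{k+1}/m_k$, we have
\begin{equation}\label{eq:incr}
a_{k+1}-a_k\ =\ \iota(\xi_{k+1})+1-\xi_{k+1}-U_{k+1},\qquad \EE_\QQ[\xi_{k+1}|\cF_k]\le1 .
\end{equation}
Say that $j$ becomes \emph{cold} when $a_k>\log16$, and remains cold as long as $a_k>\log4$. Let $\chi_k$ be the indicator that $j$ is cold at time $k$, and set $V_k:=\chi_k(a_k-\log4)\ge0$. Distinguishing the cases $\chi_k=1$ and $\chi_k=0$, we find
\[
V_{k+1}-V_k\ \ge\ \chi_k(a_{k+1}-a_k)+\tfrac12(1-\chi_k)\chi_{k+1}a_{k+1}.
\]
Since $f$ is positive and continuous, $a_k\to0$ boundedly, and so $\EE_\QQ[V_k]\to0$. Summing over $k$ and using \eqref{eq:incr},
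\begin{equation}\label{eq:lyap}
\sum_{k\ge0}\EE_\QQ\Big[\chi_k\,\iota(\xi_{k+1})+\tfrac12(1-\chi_k)\chi_{k+1}a_{k+1}\Big]\ \le\ \sum_{k\ge0}\EE_\QQ[\chi_kU_{k+1}].
\end{equation}
Also by \eqref{eq:incr}, $a_{k+1}\le a_k+1+\iota(\xi_{k+1})$. Therefore
\[
\one_{\{i_{k+1}=j,\ a_{k+1}>\log16\}}\,a_{k+1}\ \le\ (1-\chi_k)\chi_{k+1}a_{k+1}+\chi_k\,\iota(\xi_{k+1})+\chi_k\one_{\{i_{k+1}=j\}}(a_k+1).
\]
Given $\cF_k$, the last term has expectation $\chi_k(a_k+1)e^{-a_k}/n\le\chi_k/n$. In view of \eqref{eq:lyap}, the site $j$ contributes at most $\sum_k\EE_\QQ[\chi_k(2U_{k+1}+1/n)]$ to the sum in the lemma.

Now sum over $j$. If $\rho_k$ is the fraction of cold sites at time $k$, the total is at most
\[
\sum_{k\ge0}\EE_\QQ\big[\rho_k(2nU_{k+1}+1)\big]\ =\ \sum_{k\ge0}\EE_\QQ\big[\rho_k(2p\,nq_{k+1}+1)\big],
\]
by the second part of Proposition \ref{pr:formula}. A cold site has $v_k(j)<1/2$, so $\rho_k\le\min(1,4\Delta_k)$. Moreover, $nq_{k+1}\le2+2\Delta_{k+1}$. The last sum is thus at most $4(4p+1)\Sigma+4p\Sigma$, as claimed.
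\end{proof}

\subsection{Step 4: conclusion}

\paragraph{The lower bound.} Let $f$ be a function on $\bbS_p^{n-1}$, and let $\bar f$ be its average over the signs, a function of $x=(|z_j|^p)_j$. By the chain rule, $\ent(f)=\ent(\bar f)+\EE[\ent(f|x)]$. Averaging over the signs commutes with $\EE_A$, so $D_A(\bar f)\le D_A(f)$. Propositions \ref{pr:local} and \ref{pr:global} therefore give
\[
\ent(\bar f)\ \le\ (68+80p)\,\thit\sum_A\theta_AD_A(f).
\]
Given $x$, the signs are independent, and resampling those in $A$ loses at most $D_A(f)$. By Shearer's inequality, $\theta_\star\EE[\ent(f|x)]\le\sum_A\theta_AD_A(f)$, where $\theta_\star:=\min_i\sum_{A\ni i}\theta_A$. The choice $v=e_i$ in \eqref{def:thit} shows that $\theta_\star\thit\ge n-1\ge1$. Adding the two estimates proves the lower bound.

\paragraph{The upper bounds.} For $w\in\R^n$, let $f_w$ be the density of the vector $(e^{w_j}G_j)_j$ normalized to have sum $1$, where the $G_j$ are independent Gamma variables of shape $\alpha$. A change of variables gives $f_w(x)=e^{-\alpha\sum_jw_j}(\sum_je^{-w_j}x_j)^{-n\alpha}$. Hence, for every $i$,
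\[
\ent(f_w)\ =\ n\alpha\Big(\EE\Big[\log\sum_je^{w_j}x_j\Big]-\bar w_{[n]}\Big)\ \ge\ n\alpha\big(w_i-\bar w_{[n]}-p-\log n\big).
\]
Here we used $\EE[\log x_i]\ge-p-\log n$, which follows from $\log t-1/t\le\Gamma'(t)/\Gamma(t)\le\log t$. Let $w'$ be obtained from $w$ by replacing $e^{w_j}$, $j\in A$, by their average. Then $\EE_Af_{w'}=f_{w'}$. By \eqref{eq:var}, $D_A(f_w)$ is at most the relative entropy between the two underlying products of Gamma laws, that is,
\[
D_A(f_w)\ \le\ \alpha|A|\,\log\Big(\frac1{|A|}\sum_{j\in A}e^{w_j-\bar w_A}\Big).
\]
By Hoeffding's lemma, the right-hand side is at most $\frac{\alpha b}4\sum_{j\in A}(w_j-\bar w_A)^2$. Choose $(i,w)$ attaining \eqref{def:thit}, scaled so that $w_i-\bar w_{[n]}=2(p+\log n)$. This gives $\kappa\le b(p+\log n)/\thit$.

Next, take $w=te_i$. Then $D_A(f_w)\le\alpha(|A|-1)t\,\one_{\{i\in A\}}$, while $\ent(f_w)\ge\alpha(n-1)t-O(1)$. Letting $t\to\infty$ gives $(n-1)\kappa\le\sum_{j\ne i}c_{ij}$.

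Finally, the function $\sum_jv_jx_j$ has mean conditional variance $\frac{1}{n(n\alpha+1)}\sum_{j\in A}(v_j-\bar v_A)^2$ on any block $A$, including $A=[n]$. Linearizing \eqref{eq:BF} around $f=1$ thus gives $\kappa\le\lambda$.\qed

\section{Applications}

\subsection{Trees and boxes: proof of Theorem \ref{th:exact}}

For a tree, order the vertices so that each initial segment spans a subtree, and route each pair along the tree. Proposition \ref{pr:route} gives
\[
\ent(f)\ \le\ \sum_en_e(n-n_e)\,D_e(f).
\]
The matching upper bound on $\Phi$ follows from \eqref{def:Phi}, taking $d(i,j)$ to be the indicator that $e$ separates $i$ from $j$.

For the box, let $\gamma(x,y)$ be the path from $x$ to $y$ that corrects the coordinates one after the other, in the order $1,\dots,d$. If $x>y$ in the lexicographic order, then $\gamma(x,y)$ only visits vertices $\le x$, and $\gamma(y,x)$ only visits vertices $\ge y$. We may thus apply Proposition \ref{pr:route} to the lexicographic order and to its reverse. Averaging the two bounds,
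\[
\ent(f)\ \le\ \frac12\sum_{x\ne y}\ \sum_{e\in\gamma(x,y)}D_e(f).
\]
An edge along which one coordinate changes between $s$ and $s+1$ lies on exactly $2s(L-s)L^{d-1}$ of these paths. Hence $1/\kappa\le L^{d-1}\lfloor L^2/4\rfloor$. Conversely, the cut between $\{x_1\le L/2\}$ and its complement contains $L^{d-1}$ edges and separates $L^{2d-2}\lfloor L^2/4\rfloor$ pairs. This gives the matching bound on $\Phi$. In both cases we conclude by $\kappa\le\Phi$.\qed

\subsection{Kac's walk: proof of Theorem \ref{th:mixing}}

By invariance, we may start from the identity. Let $N:=\binom n2$ be the dimension of $\SO(n)$. The discrete metric in \eqref{def:Phi} shows that $N\le1/\Phi$. Since $\theta$ is a probability vector, \eqref{eq:BF} reads $\sum_e\theta_e\ent(\EE_ef)\le(1-\kappa)\ent(f)$. So if $\mathbf e=(e_1,\dots,e_t)$ is a word of independent $\theta$-distributed pairs, then
\begin{equation}\label{eq:quenched}
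\mathbb E_{\mathbf e}\big[\ent(\EE_{e_t}\cdots\EE_{e_1}f)\big]\ \le\ e^{-\kappa t}\,\ent(f).
\end{equation}
Given $\mathbf e$, the law $\nu_{\mathbf e}$ of the walk at time $t$ is the image of the uniform law on $(\R/2\pi\mathbb Z)^t$ under the map
\[
\Psi(a_1,\dots,a_t):=e^{a_1X_{e_1}}\cdots e^{a_tX_{e_t}}.
\]
Call $\mathbf e$ \emph{degenerate} if the differential of $\Psi$ has rank less than $N$ everywhere. We first use \eqref{eq:quenched} to show that such words are rare.

\begin{lemma}\label{lem:deg}
The word $\mathbf e$ is degenerate with probability at most $Ne^{-\kappa t}$.
\end{lemma}
\begin{proof}
Let $f$ be the uniform density on the ball of radius $\varepsilon$ around the identity, so that $\ent(f)=N\log(1/\varepsilon)+O(1)$. If $\mathbf e$ is degenerate, then by Sard's theorem the image of $\Psi$ is a compact semi-algebraic set of dimension at most $N-1$. It can therefore be covered by $O(\varepsilon^{1-N})$ balls of radius $\varepsilon$ \cite[Chapter 5]{YC}, and its $\varepsilon$-neighbourhood has measure $O(\varepsilon)$. The density $\EE_{e_t}\cdots\EE_{e_1}f$ is supported on this neighbourhood, so its entropy is at least $\log(1/\varepsilon)-O(1)$. There are finitely many words, and letting $\varepsilon\to0$ in \eqref{eq:quenched} gives the claim.
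\end{proof}

For all other words, an integrality argument bounds the entropy.

\begin{lemma}\label{lem:nondeg}
If $\mathbf e$ is not degenerate, then $H(\nu_{\mathbf e}|\PP)\le4t^2$.
\end{lemma}
\begin{proof}
We have $(\partial_k\Psi)\Psi^{-1}=gX_{e_k}g^\top$, where $g$ is the product of the first $k-1$ rotations. The entries of this matrix are integer polynomials of degree at most $2$ in each pair $(\cos a_l,\sin a_l)$. By assumption, there is a set $I\subset[t]$ of size $N$ such that the Jacobian $J(a)$ of $\Psi$ with respect to $a_I$ is not identically zero. In particular, $t\ge N$.

The function $4^{Nt}J$ is a non-zero Laurent polynomial in $e^{\mathrm ia_1},\dots,e^{\mathrm ia_t}$ whose coefficients are Gaussian integers. By Jensen's formula, the mean of $\log|P|$ over the unit circle is at least the logarithm of the modulus of the leading coefficient of $P$. Applying this to one variable at a time, we obtain
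\[
\mathbb E_a\big[\log|J(a)|\big]\ \ge\ -Nt\log4 .
\]

Now fix the angles outside $I$. For almost every choice, $J\ne0$ for almost every $a_I$. The equation $\Psi(a)=g$, together with $\cos^2+\sin^2=1$, is a system of polynomial equations of degree at most $2N$ in the $2N$ unknowns $(\cos a_l,\sin a_l)_{l\in I}$. A solution with $J(a)\ne0$ is isolated over $\mathbb C$, so by B\'ezout's inequality there are at most $K:=(2N)^{2N}$ such solutions. By the change of variables formula, the conditional density of $\Psi(a)$ at $g$ is the sum over these solutions of $c/|J(a)|$, where
\[
c\ =\ \frac{\mathrm{vol}(\SO(n))}{(2\pi)^N}\ =\ \prod_{k=1}^{n-1}\frac{\mathrm{vol}(\bbS^k)}{(2\pi)^k}\ \le\ 1 .
\]
For at most $K$ positive numbers $s_l$, convexity gives $(\sum s_l)\log(\sum s_l)\le\sum s_l\log(Ks_l)$. The conditional law thus has entropy at most $\log K-\mathbb E_{a_I}[\log|J|]$. Averaging over the remaining angles, and using the convexity of entropy,
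\[
H(\nu_{\mathbf e}|\PP)\ \le\ 2N\log(2N)+Nt\log4\ \le\ 4t^2.\qedhere
\]
\end{proof}

To conclude, condition on the first $t$ pairs. If they form a non-degenerate word, then by Lemma \ref{lem:nondeg}, \eqref{eq:quenched} and convexity, the entropy after $t$ more steps is at most $4t^2e^{-\kappa t}$. We combine this with Pinsker's inequality, Lemma \ref{lem:deg}, and the bound $\kappa\ge\Phi/2$ from Theorem \ref{th:SO}:
\[
\|\nu_{2t}-\PP\|_{\rm TV}\ \le\ \frac1\Phi\,e^{-\Phi t/2}+2t\,e^{-\Phi t/4}\ \le\ \frac7\Phi\,e^{-\Phi t/8},
\]
where the last step uses $te^{-\Phi t/8}\le3/\Phi$.\qed

\begin{thebibliography}{99}

\bibitem{AF} D.~Aldous and J.~A. Fill. \emph{Reversible Markov Chains and Random Walks on Graphs}. Unfinished monograph, 2002.

\bibitem{BCLM} F.~Barthe, D.~Cordero-Erausquin, M.~Ledoux, and B.~Maurey. Correlation and Brascamp--Lieb inequalities for Markov semigroups. \emph{Int. Math. Res. Not.}, 2011(10):2177--2216, 2011.

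\bibitem{BC} A.~Bristiel and P.~Caputo. Entropy inequalities for random walks and permutations. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 60:54--81, 2024.

\bibitem{BS} H.~Busemann and E.~G. Straus. Area and normality. \emph{Pacific J. Math.}, 10:35--72, 1960.

\bibitem{CQS} P.~Caputo, M.~Quattropani, and F.~Sau. Aldous' spectral gap phenomena in stochastic exchange models. arXiv:2609.10450, 2026.

\bibitem{CS} P.~Caputo and J.~Salez. Entropy factorization via curvature. arXiv preprint, 2024.

\bibitem{CCLLV} E.~A. Carlen, M.~C. Carvalho, J.~Le~Roux, M.~Loss, and C.~Villani. Entropy and chaos in the Kac model. \emph{Kinet. Relat. Models}, 3:85--122, 2010.

\bibitem{CCE} E.~A. Carlen and D.~Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom. Funct. Anal.}, 19:373--405, 2009.

\bibitem{CLL} E.~A. Carlen, E.~H. Lieb, and M.~Loss. A sharp analog of Young's inequality on $S^N$ and related entropy inequalities. \emph{J. Geom. Anal.}, 14:487--520, 2004.

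\bibitem{DPP} S.~Dann, G.~Paouris, and P.~Pivovarov. Affine isoperimetric inequalities on flag manifolds. arXiv preprint, 2019.

\bibitem{EJ} B.~Efron and I.~M. Johnstone. Fisher's information in terms of the hazard rate. \emph{Ann. Statist.}, 18:38--62, 1990.

\bibitem{Gardner} R.~J. Gardner. The dual Brunn--Minkowski theory for bounded Borel sets: dual affine quermassintegrals and inequalities. \emph{Adv. Math.}, 216:358--386, 2007.

\bibitem{Grinberg} E.~L. Grinberg. Isoperimetric inequalities and identities for $k$-dimensional cross-sections of convex bodies. \emph{Math. Ann.}, 291:75--86, 1991.

\bibitem{Jiang} Y.~Jiang. Kac's random walk on the special orthogonal group mixes in polynomial time. \emph{Proc. Amer. Math. Soc.}, 145:4533--4541, 2017.

\bibitem{KQS} S.~Kim, M.~Quattropani, and F.~Sau. Spectral gap of the KMP and other stochastic exchange models on arbitrary graphs. arXiv preprint, 2025.

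\bibitem{KMP} C.~Kipnis, C.~Marchioro, and E.~Presutti. Heat flow in an exactly solvable model. \emph{J. Stat. Phys.}, 27:65--74, 1982.

\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM}, 46:787--832, 1999.

\bibitem{LJL} H.~Li, M.~Junge, and N.~LaRacuente. Graph H\"ormander systems. arXiv preprint, 2020.

\bibitem{Oliveira} R.~I. Oliveira. On the convergence to equilibrium of Kac's random walk on matrices. \emph{Ann. Appl. Probab.}, 19:1200--1231, 2009.

\bibitem{PS18} N.~S. Pillai and A.~Smith. On the mixing time of Kac's walk and other high-dimensional Gibbs samplers with constraints. \emph{Ann. Probab.}, 46:2345--2399, 2018.

\bibitem{PS26} N.~S. Pillai and A.~Smith. Kac's walk on rotation matrices mixes in $n^2\log n$ steps. Preprint, 2026.

\bibitem{Sethuraman} J.~Sethuraman. A constructive definition of Dirichlet priors. \emph{Statist. Sinica}, 4:639--650, 1994.

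\bibitem{TW} T.~Tao and J.~Wright. $L^p$ improving bounds for averages along curves. \emph{J. Amer. Math. Soc.}, 16:605--638, 2003.

\bibitem{Villani} C.~Villani. Cercignani's conjecture is sometimes true and always almost true. \emph{Comm. Math. Phys.}, 234:455--490, 2003.

\bibitem{Wong} R.~T. Wong. Worst-case analysis of network design problem heuristics. \emph{SIAM J. Algebraic Discrete Methods}, 1:51--63, 1980.

\bibitem{YC} Y.~Yomdin and G.~Comte. \emph{Tame Geometry with Application in Smooth Analysis}. Lecture Notes in Mathematics 1834, Springer, 2004.

\end{thebibliography}
\end{document}
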